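\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Nucleation and growth without hierarchies]{Nucleation and growth in two dimensions without hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the nucleation and growth model on $\Z^2$, a site is infected at rate $1/n$, $k/n$ or $1$ according to whether it has zero, one, or at least two infected neighbours. Bollob\'as, Griffiths, Morris, Rolla and Smith found the infection time of the origin, asymptotically or up to a constant factor, in three ranges of $k$. We give a short proof of their theorem. The main new idea is to replace Holroyd's hierarchies by a single increasing chain of product sets. This also reproves Holroyd's sharp bound for bootstrap percolation, in a form that allows an adversary to infect some additional sites.
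\end{abstract}

\maketitle

\section{Introduction}

A metastable system typically relaxes when small droplets of the stable phase appear, grow and coalesce. Dehghanpour and Schonmann~\cite{DSa} isolated this mechanism in a simple lattice model, as a step towards their work on the Ising model~\cite{DSb}. The growth of one droplet had been analysed earlier by Kesten and Schonmann~\cite{KS}, and a version in higher dimensions was later treated by Cerf and Manzo~\cite{CM}.

The model has parameters $1 \le k \le n$. Every site of $\Z^2$ is healthy at time zero. A healthy site turns infected at rate $1/n$, $k/n$ or $1$ when the number of its infected neighbours is zero, one, or at least two, respectively, and it never recovers. Let $\tau$ be the infection time of the origin, and let $n \to \infty$ with $k = k(n)$. The results of~\cite{DSa} give $\tau$ up to a factor $n^{o(1)}$. Our aim is a short proof of the following much more precise theorem.

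\begin{theorem}[Bollob\'as, Griffiths, Morris, Rolla and Smith~\cite{BGMRS}]\label{thm:main}
There are absolute constants $C > c > 0$ for which each of these statements holds with high probability.
\begin{enumerate}
\item[$(a)$] For $k \ll \log n$,
\[
\tau = \bigg( \frac{\pi^2}{18} + o(1) \bigg) \frac{n}{\log n}.
\]
\item[$(b)$] For $\log n \ll k \ll \sqrt{n}(\log n)^2$,
\[
\tau = \bigg( \frac14 + o(1) \bigg) \frac{n}{k} \log \bigg( \frac{k}{\log n} \bigg).
\]
\item[$(c)$] For $\sqrt{n}(\log n)^2 \ll k \ll n$,
\[
c \bigg( \frac{n^2}{k\log(n/k)} \bigg)^{1/3} \le \tau \le C \bigg( \frac{n^2}{k\log(n/k)} \bigg)^{1/3}.
\]
\end{enumerate}
\end{theorem}

The hardest part is the lower bound in $(a)$. In~\cite{BGMRS} it is obtained by going through Holroyd's proof~\cite{Hol} of the sharp threshold for bootstrap percolation and modifying it. That proof records the merging of rectangles in a tree, called a hierarchy, and sums over trees using the van den Berg--Kesten inequality. We record only which rows and columns are in use. These form one growing product set, so nothing branches, and the events we need are independent. The result (Theorem~\ref{thm:robust}) is a robust form of Holroyd's bound, proved from scratch.

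There are other recent alternatives to Holroyd's argument, designed for much finer estimates. Hartarsky and Teixeira~\cite{HT} reduce bootstrap percolation to the growth of one rectangle, taking Holroyd's bound as an input. Hartarsky, Maura and Teixeira~\cite{HMT} reprove that bound for the modified model using a different kind of hierarchy. We have not seen the product set argument elsewhere.

The rest of our proof keeps the strategy of~\cite{BGMRS}, but needs fewer tools. One criterion about connected components serves in all three regimes, in place of the `random' and `generous' rectangles processes. A generating function and a first moment replace the two applications of Freedman's inequality, and a weighted perimeter replaces the path counting that bounds the speed of a droplet. Beyond textbook probability, we quote only the values of the two integrals in~\eqref{eq:integrals}.

Section~\ref{sec:outline} contains the common tools and a sketch of the argument. We study the growth of droplets in Sections~\ref{sec:acc} and~\ref{sec:tv}, and prove the upper bounds in Section~\ref{sec:upper}. The lower bounds occupy Sections~\ref{sec:lowera} and~\ref{sec:lowerbc}, and Section~\ref{sec:open} mentions two open problems.

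\section{Outline of the proof}\label{sec:outline}

Throughout, $q = k/n$, $\lambda = \pi^2/18$, $[x] = \{1,\dots,x\}$ and $S(x) = [-x,x]^2 \cap \Z^2$. Inequalities between functions of $n$ are asserted only for large $n$.

We use the usual graphical construction. Each site independently receives \emph{$0$-marks}, \emph{$1$-marks} and \emph{$2$-marks} at the times of independent Poisson processes of rates $1/n$, $q - 1/n$ and $1 - q$. An $i$-mark infects its site if that site has at least $i$ infected neighbours. Deleting marks or initial infections can only delay the infection of a site. We write $\xi^Q_t$ for the infected set at time $t$ when all marks outside $Q$ are deleted.

A random set has \emph{intensity} $p$ if it contains each site independently with probability $1 - e^{-p} \le p$. Thus the sites with a $0$-mark by time $t$ form a set of intensity $t/n$.

\subsection{Droplets}

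A \emph{droplet} of a finite set of sites is one of its connected components. The \emph{size} of a droplet is the number of rows or the number of columns that it meets, whichever is larger. A droplet $D$ of $\xi_s^Q$ has had no help from sites outside it, so
\begin{equation}\label{eq:local}
D \subset \xi_t^{Q'} \qquad \text{whenever } D \subset Q' \text{ and } s \le t.
\end{equation}

\begin{defn}
Given a time $t$, let $p = t/n$, and let $\rho(x)$ be the probability that $\xi_t^{S(2x)}$ has a droplet of size at least $x$. A number $m \ge 1$ is a \emph{reach} for $t$ if
\[
\rho(x) \le \exp\big( 75 p x^2 - \lfloor x/m \rfloor \big) + n^{-3} \qquad \text{for all } x \in [n].
\]
\end{defn}

Informally, each $0$-mark adds at most about $m$ to the size of a droplet. All our lower bounds come from the next lemma. It combines the doubling argument of Aizenman and Lebowitz~\cite{AL}, applied to connected sets as in~\cite{CM}, with the division into three ranges of sizes used in~\cite{BGMRS}.

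\begin{lemma}\label{lem:criterion}
Let $1 \le m \ll t \ll n$, where $m$ is a reach for $t$, and put $u = \log(t/m)$.
\begin{enumerate}
\item[$(i)$] If $pm^2u = O(1)$ and $L = \Theta(mu)$ is an integer, then
\[
\Pr(\tau \le t) \le (t/m)^2 \rho(L) + o(1).
\]
\item[$(ii)$] If $pm^2u \le 10^{-4}$, then $\tau > t$ with high probability.
\end{enumerate}
\end{lemma}

\begin{proof}
We first restrict to $S(r)$, where $r = \lceil 12t \rceil$. If this delays the infection of a site of $S(r)$, then it also delays that of a neighbour which was infected earlier. So if $\tau \le t$ but the origin is not in $\xi_t^{S(r)}$, then some self-avoiding path of $r$ sites from the origin carries marks at decreasing times in $[0,t]$. This has probability at most $4^r t^r / r! \le (4et/r)^r = o(1)$.

Next, for integers $1 \le x \le y$ we have
\begin{equation}\label{eq:doubling}
\Pr\big( \xi_t^{S(y)} \text{ has a droplet of size at least } x \big) \le 9(y/x)^2 \rho(x).
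\end{equation}
Indeed, the first such droplet to appear consists of a newly infected site $v$ and adjacent droplets of size less than $x$. It therefore lies in $v + S(x)$, and so in $w + S(2x)$ for one of the at most $9(y/x)^2$ sites $w \in x\Z^2 \cap S(y)$. Now apply~\eqref{eq:local}.

Put $\ell = \lceil m u^{1/3} \rceil$, so that $\ell \le L \le r \le n$, and suppose that the origin lies in a droplet of $\xi_t^{S(r)}$. If its size is less than $\ell$, then $S(\ell)$ has a $0$-mark by time $t$. If its size is in $[\ell,L)$, then it is contained in $\xi_t^{S(L)}$. Two applications of~\eqref{eq:doubling} give
\[
\Pr(\tau \le t) \le 9p\ell^2 + 9(L/\ell)^2 \rho(\ell) + 9(r/L)^2 \rho(L) + o(1).
\]
Here $u \to \infty$ and $p\ell^2 = O(u^{-1/3})$, so the second term is $O\big( u^{4/3} ( e^{-u^{1/3}} + n^{-3} ) \big) = o(1)$. Since $r/L \ll t/m$, this proves $(i)$.

For $(ii)$, take $L = \lceil 3mu \rceil$. Then $75pL^2 \le u/2$, and hence $(t/m)^2 \rho(L) \le e^{1 - u/2} + 1/n = o(1)$.
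\end{proof}

\subsection{Bootstrap percolation}

In each \emph{round} of bootstrap percolation, every site with at least two infected neighbours becomes infected. We write $\cl{A}$ for the set eventually infected from $A$. In the \emph{modified} rule, one of the two neighbours must be horizontal and the other vertical. The material in this subsection is due to Holroyd~\cite{Hol}, building on~\cite{AL}. Define
\[
\beta(v) = \frac{v + \sqrt{v(4-3v)}}{2}, \qquad f(z) = -\log(1 - e^{-z}), \qquad g(z) = -\log \beta(1 - e^{-z}).
\]
As $\beta \colon (0,1) \to (0,1)$ is increasing and concave, $f$ and $g$ are positive, smooth, decreasing and convex on $(0,\infty)$. By~\cite[Proposition~5]{Hol},
\begin{equation}\label{eq:integrals}
\int_0^\infty f = \frac{\pi^2}{6} \qquad \text{and} \qquad \int_0^\infty g = \lambda.
\end{equation}

Let $A$ have intensity $p$, and consider a sequence of $l$ disjoint sets of $y$ sites each. A \emph{double gap} is a pair of consecutive sets which both miss $A$. With $v = 1 - e^{-py}$, the probability $P_l$ of no double gap satisfies $P_0 = P_1 = 1$ and $P_{l+2} = vP_{l+1} + v(1-v)P_l$. The powers of $\beta(v)$ obey the same recursion, so by induction
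\begin{equation}\label{eq:gap}
e^{-l g(py)} \le P_l \le e^{-(l-1) g(py)}.
\end{equation}
The next lemma is the easy half of Holroyd's theorem. We recall his proof for completeness.

\begin{lemma}\label{lem:boot}
Fix $\alpha > \lambda$, and let $A \subset \Z^2$ have intensity $p \to 0$. With high probability, bootstrap percolation from $A$ infects the origin within $e^{\alpha/p}$ rounds. If $\alpha > \pi^2/6$, then the same is true for the modified rule.
\end{lemma}

\begin{proof}
Let $r = \lceil p^{-1/2} \rceil$ and $\ell = r^5$. The square $[r]^2$ is filled if its diagonal lies in $A$. A full square $[jr]^2$ grows to $[(j+1)r]^2$ provided that the next $r$ columns of height $jr$ have no double gap, the last of them meets $A$, and the same holds for rows. These conditions concern disjoint sets of sites. So $[\ell]^2$ is filled by its own sites of $A$ with probability at least
\[
(1 - e^{-p})^r \exp\bigg( -2 \sum_{j \ge 1} \big( f(jrp) + r g(jrp) \big) \bigg) \ge \exp\bigg( - \frac{2\lambda + o(1)}{p} \bigg),
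\]
where we bounded the sums by the integrals~\eqref{eq:integrals}.

Let $M = \lfloor e^{\alpha'/p} \rfloor$, where $\lambda < \alpha' < \alpha$. With high probability one of $e^{(2\alpha' - o(1))/p}$ disjoint translates of $[\ell]^2$ in $S(M)$ is filled in this way. Since $M^2 e^{-p\ell} \to 0$, we may also assume that every horizontal or vertical segment of $\ell$ sites in $S(M)$ meets $A$. The full square can then be extended by a row or a column every $\ell$ rounds, and it covers $S(M)$ by round $\ell^2 + 4M\ell \le e^{\alpha/p}$. For the modified rule, require all $r$ columns and all $r$ rows to meet $A$; this replaces $g$ by $f$.
\end{proof}

\subsection{A sketch of the three regimes}

For the upper bounds we wait for $0$-marks, let them grow in regimes $(b)$ and $(c)$, and finish with Lemma~\ref{lem:boot}. The lower bounds go as follows.

\medskip
\noindent\textbf{Regime $(a)$}: The reach is bounded, so by Lemma~\ref{lem:criterion}$(i)$ we need only look at a square of side $O(\log n)$. In this square just $o(\log n)$ sites are infected by a single neighbour. We show that so few extra infections cannot change Holroyd's constant, wherever they are placed.

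\medskip
\noindent\textbf{Regime $(b)$}: The perimeter of the infected set is dominated by a Yule process, which shows that $2e^{2qt}$ is a reach. We substitute this into Lemma~\ref{lem:criterion}$(ii)$.

\medskip
\noindent\textbf{Regime $(c)$}: Infection enters a band free of $0$-marks at speed $O(\sqrt{q})$. This gives a reach of order $t\sqrt{q}$, and Lemma~\ref{lem:criterion}$(ii)$ applies again.

\section{The accelerating phase}\label{sec:acc}

Fix a time $t > 0$ and a finite set $Q$, and put $p = t/n$ and $\mu = e^{2qt}$. Let $A$ be the set of sites of $Q$ with a $0$-mark by time $t$. For $s \le t$, let $B_s$ be the set of sites in $\xi_s^Q \setminus A$ that had exactly one infected neighbour at the moment of their infection. All other sites of $\xi_t^Q \setminus A$ had at least two, so
\begin{equation}\label{eq:closure}
\xi_t^Q \subset \cl{A \cup B_t}.
\end{equation}

\begin{lemma}\label{lem:yule}
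The number $2\mu$ is a reach for $t$. Moreover, for every $b > 0$,
\begin{equation}\label{eq:few}
\Pr\big( |B_t| \ge b \big) \le e^{3p|Q|} \bigg( 1 + \frac{1}{2(\mu - 1)} \bigg)^{-b}.
\end{equation}
\end{lemma}

The proof starts from the perimeter comparison in~\cite[Section~3]{BGMRS}. We look at the population of the resulting birth process, whose law is explicit, instead of its hitting times.

\begin{proof}
Let $W_s = 2|A| + |B_s|$. Infecting a site with $j$ infected neighbours changes the number of edges of $\Z^2$ leaving the infected set by $4 - 2j$. Hence at most $2W_s$ edges leave $\xi_s^Q$. Given the $0$-marks, $W_s$ therefore increases in unit steps at rate at most $2qW_s$. It is thus dominated by a Yule process with birth rate $2q$ and $2|A|$ ancestors.

The population of that process at time $t$ is a sum of $2|A|$ independent copies of a geometric variable $G \ge 1$ with mean $\mu$. For $1 \le z < \mu/(\mu-1)$,
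\[
\E z^G = \frac{1}{1 - \mu(1 - 1/z)} \qquad \text{and} \qquad \E z^{G-1} = \frac{1}{1 - (\mu-1)(z-1)}.
\]
The first expression is at most $2$ when $z = e^{1/(2\mu)}$, so $\E e^{W_t/(2\mu)} \le \E 4^{|A|} \le e^{3p|Q|}$. At least $2x$ edges leave a droplet of size at least $x$, so such a droplet forces $W_t \ge x$. As $|S(2x)| \le 25x^2$, Markov's inequality shows that $2\mu$ is a reach.

The second expression equals $2$ when $z = 1 + 1/(2(\mu-1))$. For this $z$ we get $\E z^{|B_t|} \le \E 4^{|A|} \le e^{3p|Q|}$, and~\eqref{eq:few} follows.
\end{proof}

\section{The terminal velocity phase}\label{sec:tv}

Kesten and Schonmann~\cite{KS} showed that a large droplet advances at speed $\Theta(\sqrt{q})$. We need a finite estimate in each direction. The first uses the pattern of growth from~\cite[Sections~3 and~4]{BGMRS}, but a bound on the mean will be enough. A \emph{block} is a $3m \times 3m$ square, its \emph{centre} is the middle $m \times m$ square, and a \emph{cross} is the union of a row and a column of the block.

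\begin{lemma}\label{lem:cross}
Let $m \in \N$. Start with an infected site in the centre of a block, and use only the marks in the block. The expected time until a cross is infected is at most
\[
\theta := \frac{\log m}{2q} + 20 \bigg( \frac1q + \frac{m}{\sqrt q} \bigg).
\]
\end{lemma}

\begin{proof}
Let $s = \lceil \min\{ m/2, q^{-1/2} \} \rceil$, and note that $2s - 1 \le m$. Given an infected rectangle of semi-perimeter $i$, wait for a $0$-mark or $1$-mark at one of the $2i$ adjacent sites. Then complete the new side one site at a time, for which any marks will do. This raises the semi-perimeter by one in mean time at most $1/(2qi) + i$. After $2s - 2 < m$ steps, all of which stay in the block, the rectangle has a side of length at least $s$, say a horizontal one.

In the same way, an infected segment of $s$ sites infects an adjacent parallel segment in mean time at most $1/(qs) + s$. At most $3m$ such steps infect a column of the block. At most $3m$ more, starting from a segment of that column, infect a row. The total mean time is at most
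\[
\sum_{i=2}^{2s-1} \bigg( \frac{1}{2qi} + i \bigg) + 6m \bigg( \frac{1}{qs} + s \bigg) \le \frac{\log m}{2q} + 2s^2 + \frac{6m}{qs} + 6ms \le \theta,
\]
because $s \le 2q^{-1/2}$ and $1/s \le 2/m + \sqrt q$.
\end{proof}

In the other direction we use a weighted perimeter, in which horizontal edges count for $\sqrt q$ times as much as vertical ones.

\begin{lemma}\label{lem:strip}
Run the process in $[w] \times \{0,\dots,d\}$, where $w \ge 2$, with no $0$-marks and with row $0$ initially infected. The probability that row $d$ is reached by time $t$ is at most $w 2^{-d} e^{3t\sqrt q}$.
\end{lemma}

\begin{proof}
Let $h_i$ be the height of the highest infected site in column $i$, and let $h_i^*$ be the largest such height in an adjacent column. Set
\[
H = \sum_{i=1}^{w} 2^{h_i}, \qquad V = \sum_{i=1}^{w-1} \big| 2^{h_{i+1}} - 2^{h_i} \big| \qquad \text{and} \qquad \Psi = V + \sqrt q \, H.
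\]
These change only when a site $(i,y)$ with $y > h_i$ is infected.

Infections with $y \le h_i^*$ do not increase $V$, since one of its terms falls by $2^y - 2^{h_i}$ and at most one other rises, by no more than this. Each occurs at rate at most $1$, so their contribution to the drift of $H$ is at most
\[
\sum_i \sum_{h_i < y \le h_i^*} 2^y = 2 \sum_i \max\big\{ 2^{h_i^*} - 2^{h_i}, 0 \big\} \le 2V.
\]
If $y > h_i^*$, then the only neighbour of $(i,y)$ that can be infected is the one below it. So $y = h_i + 1$, the rate is at most $q$, and $H$ and $V$ rise by at most $2^{h_i}$ and $2 \cdot 2^{h_i}$ respectively.

The drift of $\Psi$ is therefore at most $2qH + \sqrt q \, (2V + qH) \le 3\sqrt q \, \Psi$. Initially $\Psi = w\sqrt q$, so $\E\Psi \le w \sqrt q \, e^{3t\sqrt q}$ at time $t$. Once row $d$ has been reached we have $\Psi \ge 2^d \sqrt q$, and Markov's inequality completes the proof.
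\end{proof}

To deduce a reach, we argue that a long droplet needs a $0$-mark in every band that it crosses; compare~\cite{CM}.

\begin{lemma}\label{lem:tvreach}
If $t\sqrt q \gg \log n$, then $m = 2\lceil 6t\sqrt q \, \rceil + 1$ is a reach for $t$.
\end{lemma}

\begin{proof}
Write $m = 2d+1$, let $x \in [n]$, and let $Q = S(2x)$, which has side $w \le 5n$. A \emph{band} consists of $m$ consecutive rows, or $m$ consecutive columns, of $Q$. Call it \emph{bad} if it has no $0$-mark by time $t$, and yet its middle line meets $\xi_t^Q$.

In a bad band, a line next to the middle line is reached before the middle line itself. Until then, the $d$ lines on that side of the middle are dominated by the process of Lemma~\ref{lem:strip}, with the line just outside the band as row $0$. So a given band is bad with probability at most $2w2^{-d}e^{3t\sqrt q} \le 2we^{-t\sqrt q}$, and some band is bad with probability at most $4w^2 e^{-t\sqrt q} \le n^{-3}$.

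A droplet of size at least $x$ meets the middle lines of $\lfloor x/m \rfloor$ disjoint bands. If none is bad, then the set $A$ of sites of $Q$ with a $0$-mark by time $t$ satisfies $|A| \ge \lfloor x/m \rfloor$. Since $\E e^{|A|} \le e^{2p|Q|} \le e^{50px^2}$, the lemma follows from Markov's inequality.
\end{proof}

\section{The upper bounds}\label{sec:upper}

We first convert rounds of bootstrap percolation into time.

\begin{lemma}\label{lem:rounds}
Suppose that bootstrap percolation from a given set infects the origin within $T$ rounds. Then the nucleation and growth process started from that set infects the origin by time $4T$ with probability at least $1 - (4/e^2)^T$.
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the infection time of $v$. A site $v$ infected in round $j \ge 1$ has two neighbours $v'$ and $v''$ from earlier rounds. It is infected no later than its first mark after $\max\{\sigma(v'),\sigma(v'')\}$, and the wait for this mark is an independent exponential variable of mean $1$. Hence $\E e^{\sigma(v)/2} \le 2\big( \E e^{\sigma(v')/2} + \E e^{\sigma(v'')/2} \big)$. By induction $\E e^{\sigma(v)/2} \le 4^j$, and we apply Markov's inequality.
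\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds in Theorem~\ref{thm:main} hold with high probability.
\end{proposition}

\begin{proof}
Fix $\delta \in (0,1)$. In regime $(a)$, let $t = (\lambda + 2\delta) n/\log n$, and apply Lemma~\ref{lem:boot} with $\alpha = \lambda + \delta$ to the sites with a $0$-mark by time $t$. With high probability they infect the origin within $n^{(\lambda+\delta)/(\lambda+2\delta)} = o(t)$ rounds, so $\tau \le (1+o(1))t$ by Lemma~\ref{lem:rounds}. As $\delta$ is arbitrary, this is the required bound.

For the other regimes, we claim that if $k \ll n$ and $m = m(n) \in \N$, then with high probability
\begin{equation}\label{eq:upper}
\tau \le (1+\delta) \frac{\log m}{2q} + 90 \bigg( \frac1q + \frac{m}{\sqrt q} \bigg) + \frac{16n}{\delta m^2 \log(1/q)}.
\end{equation}
Let $t_0$ be the last term, and put $p_0 = 4/\log(1/q) = o(1)$. Tile $\Z^2$ with blocks, and call a block \emph{good} if its own marks infect a cross by time $t_0 + (1+\delta)\theta$. The centre of a block has a $0$-mark by time $t_0$ with probability $1 - e^{-4p_0/\delta} \ge 2p_0/\delta$. Given this, the block is good with probability at least $\delta/(1+\delta) \ge \delta/2$, by Lemma~\ref{lem:cross} and Markov's inequality. So blocks are good independently, with probability at least $p_0$.

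A cross fills its block in $6m$ rounds. A block is also filled in $6m$ rounds once a horizontally adjacent block and a vertically adjacent block are full. Apply Lemma~\ref{lem:boot} to the lattice of blocks, with the modified rule and $\alpha = 2$. With high probability, the crosses infect the origin within $6m(1 + e^{2/p_0}) \le 12m/\sqrt q$ rounds. Lemma~\ref{lem:rounds} now gives~\eqref{eq:upper}.

In regime $(b)$, put $\kappa = k/\log n$ and $t = (n/k)\log\kappa$, and take $m = \lceil \delta^{-1} \sqrt{\kappa/\log\kappa} \, \rceil$. The first term of~\eqref{eq:upper} is at most $(1+\delta)t/4$. The last is at most $48\delta t$, since $\log(1/q) \ge \frac13 \log n$. Finally, $1/q = o(t)$ and
\[
\bigg( \frac{m}{t\sqrt q} \bigg)^2 = O\bigg( \frac{k^2}{n (\log n) (\log\kappa)^3} \bigg) = o(1).
\]
The last step is clear if $k \le n^{1/3}$; otherwise $\log\kappa = \Theta(\log n)$, and we use $k \ll \sqrt n (\log n)^2$. Thus $\tau \le (1/4 + 49\delta)t$, as required.

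In regime $(c)$, put $t = \big( n^2/(k\log(1/q)) \big)^{1/3}$, and take $\delta = 1/2$ and $m = \lceil t\sqrt q \, \rceil$. Then $m/\sqrt q \le 2t$, and the last term of~\eqref{eq:upper} is at most $32t$. The remaining terms are $O(q^{-1}\log n) = o(t)$, since $(q^{-1}\log n)^3/t^3 \le n(\log n)^4/k^2 = o(1)$.
\end{proof}

\section{The lower bound in the bootstrap regime}\label{sec:lowera}

This section is devoted to the following bound.

\begin{proposition}\label{prop:a}
Fix $0 < \delta < \lambda$. If $k \ll \log n$, then $\tau > (\lambda - \delta) n/\log n$ with high probability.
\end{proposition}

We deduce it from a statement about bootstrap percolation alone. Note that the set $B$ below may depend on $A$. The case $b = 0$ is essentially the main estimate of Holroyd~\cite[Theorem~2(ii)]{Hol}.

\begin{theorem}\label{thm:robust}
For every $\delta > 0$ there is a constant $K \ge 1$ with the following property. Let $p \to 0$, $b = o(1/p)$, $L = \lceil K/p \rceil$ and $Q = S(2L)$, and let $A \subset Q$ have intensity $p$. For small $p$, the probability that $\cl{A \cup B}$ has a droplet of size at least $L$ for some $B \subset Q$ with $|B| \le b$ is at most $e^{-(2\lambda - \delta)/p}$.
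\end{theorem}

Call two distinct sites a \emph{close pair} if their $\ell_1$-distance is at most $2$. Growth can begin only at a close pair of $A$ or at a site of $B$, and there are just $o(1/p)$ such places. The columns in use therefore always form $o(1/p)$ intervals, as do the rows. Products of such sets are so few that in a union bound they cost essentially no more than rectangles.

We then treat the product as Holroyd treats a single growing rectangle. The coarse steps, the separate handling of corners and the use of convexity all come from~\cite{Hol}. In particular, the function
\[
U(x,y) = 2\int_0^{\min\{x,y\}} g(z)\,dz + |x-y| \, g\big( \min\{x,y\} \big)
\]
is the cost of the optimal path in his variational problem. For $x < y$ we have $\partial_y U = g(x)$ and, by convexity, $\partial_x U = g(x) + (y-x)g'(x) \le g(y)$. Since $U$ is continuous and symmetric and $g$ is decreasing, it follows that
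\begin{equation}\label{eq:U}
U(x',y') - U(x,y) \le (x'-x) g(y) + (y'-y) g(x)
\end{equation}
whenever $0 < x \le x'$ and $0 < y \le y'$.

Given $\delta$, we choose $\eps \in (0,1)$ and $K \ge 1$ so that
\begin{equation}\label{eq:constants}
U(\eps,\eps) \le \delta/4 \qquad \text{and} \qquad U(x,y) \ge 2\lambda - \delta/4 \quad \text{if } x + y \ge K/2.
\end{equation}
To see that $K$ exists, take $z$ with $2\int_0^z g \ge 2\lambda - \delta/4$. If $\min\{x,y\} \ge z$, then the first term of $U$ suffices; otherwise the second is at least $(K/2 - 2z)g(z)$. Put $\gamma = g(\eps)$, and fix an integer $J \ge 4e^{4\gamma}K^2/\delta$. Let $L$ and $Q$ be as in the theorem, let $a = \lceil \eps/p \rceil$, and suppose that $1 \le b \le a$.

\begin{defn}
A \emph{frame} is a set $F = X \times Y \subset Q$, where each of $X$ and $Y$ has at least $a$ elements and is a union of at most $b$ intervals of integers. We write $\phi(F) = |X| + |Y|$ and $U(F) = U(p|X|,p|Y|)$.

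For frames $F = X \times Y \subset F' = X' \times Y'$, we write $F \to F'$ if $A$ meets $\{i,i+1\} \times Y'$ whenever $i,i+1 \in X' \setminus X$, and meets $X' \times \{i,i+1\}$ whenever $i,i+1 \in Y' \setminus Y$.
\end{defn}

The event $F \to F'$ depends only on the sites of $F' \setminus F$. The following deterministic lemma takes the place of hierarchies.

\begin{lemma}\label{lem:chain}
Let $A,B \subset Q$. Suppose that $|B| \le b$, that $A \setminus B$ contains no close pair, and that $\cl{A \cup B}$ has a droplet of size at least $L$. Then there are frames $F_0 \to F_1 \to \dots \to F_J$ with
\begin{equation}\label{eq:chain}
\phi(F_0) = 2a, \qquad \phi(F_J) \ge \frac L2, \qquad \phi(F_i) - \phi(F_{i-1}) \le \frac{L}{2J} + 2 \quad \text{for } i \in [J].
\end{equation}
\end{lemma}

\begin{proof}
Cover each projection of $B$ by at most $b$ intervals of total length $a$, to obtain a frame $E_0 \supset B$ with $\phi(E_0) = 2a$. List the sites of $\cl{A \cup B} \setminus (A \cup B)$ as $z_1,\dots,z_N$, so that each $z_j$ has two neighbours, its \emph{parents}, in $A \cup B \cup \{z_1,\dots,z_{j-1}\}$. Let $E_j$ be the smallest product set containing $E_{j-1}$, the site $z_j$ and its two parents.

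A parent of $z_j$ outside $E_{j-1}$ must belong to $A \setminus B$. The two parents form a close pair, so at least one of them lies in $E_{j-1}$. Step $j$ thus adds a path of two edges starting in $E_{j-1}$, and each edge brings at most one new row or column, adjacent to an existing one. Hence the number of intervals does not increase, $E_j$ is a frame, and $\phi(E_j) \le \phi(E_{j-1}) + 2$.

Next, $E_i \to E_j$ whenever $i \le j$. Indeed, take two consecutive columns that both meet $E_j$ and both miss $E_i$, and let $E_l$ be the first frame to meet either of them. Then $z_l$ or one of its parents lies in these two columns. If $z_l$ does, then so do three of its four neighbours, so in either case a parent does. This parent is outside $E_{l-1}$, and therefore lies in $A \cap E_j$. The same argument applies to rows.

Finally, suppose by symmetry that the large droplet meets $L$ consecutive columns. It contains an edge between any two neighbouring ones. At least one end of that edge is outside $A \setminus B$, and so lies in $E_N$. Thus $E_N$ meets at least $\lfloor L/2 \rfloor$ columns, and $\phi(E_N) \ge L/2$. For $0 \le i \le J$, let $F_i$ be the first of the frames $E_j$ with $\phi(E_j) \ge iL/(2J)$.
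\end{proof}

\begin{lemma}\label{lem:step}
Let $F \subset F'$ be frames, and let $h = \phi(F') - \phi(F)$. If $A$ has intensity $p$, then
\[
\Pr(F \to F') \le \exp\bigg( - \frac{U(F') - U(F)}{p} + 4\gamma b + e^{4\gamma} p h^2 \bigg).
\]
\end{lemma}

\begin{proof}
Condition on the sites of $A$ in the corner region $(X' \setminus X) \times (Y' \setminus Y)$, and let $Z$ be their number. The set $X' \setminus X$ is a union of at most $2b$ intervals. After deleting the columns of these $Z$ sites, we are left with at most $2b + Z$ intervals, of total length at least $|X' \setminus X| - Z$. If $F \to F'$, then along each of these intervals the sets $\{i\} \times Y$ have no double gap. By~\eqref{eq:gap}, and since $g(p|Y|) \le \gamma$, this has probability at most
\[
\exp\big( - |X' \setminus X| \, g(p|Y|) + 2\gamma(b + Z) \big).
\]
The corresponding event for rows depends on $X \times (Y' \setminus Y)$, so it is conditionally independent of this one. Multiply the two bounds and apply~\eqref{eq:U}. The corner region has at most $h^2$ sites, so $\E e^{4\gamma Z} \le \exp(e^{4\gamma} p h^2)$, and the lemma follows.
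\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $j = \lceil p^{-1} (\log(1/p))^{-1/2} \rceil$. There are at most $6|Q|$ close pairs in $Q$, so $A$ contains $j$ disjoint ones with probability at most
\begin{equation}\label{eq:pairs}
\frac{(6|Q|p^2)^j}{j!} = \frac{O(1)^j}{j!} \le e^{-2\lambda/p}.
\end{equation}
If it does not, add to $B$ the sites of a maximal family of disjoint close pairs in $A$. Then $A \setminus B$ contains no close pair, and $A \cup B$ is unchanged. So Lemma~\ref{lem:chain} applies once we replace $b$ by $b + 2j$, which is still $o(1/p)$.

A union of intervals is determined by its boundary points. As $b = o(L)$, the number of frames is at most
\[
\bigg( \sum_{i \le 2b} \binom{4L+2}{i} \bigg)^2 = e^{o(1/p)}.
\]
Since $J$ is a constant, there are also at most $e^{o(1/p)}$ sequences of frames $F_0 \subset \dots \subset F_J$ satisfying~\eqref{eq:chain}. Fix one. The events $F_{i-1} \to F_i$ depend on disjoint sets of sites, and Lemma~\ref{lem:step} applies to each of them with $h \le K/(Jp)$. They all occur with probability at most
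\[
\exp\bigg( - \frac{U(F_J) - U(F_0)}{p} + 4\gamma bJ + \frac{e^{4\gamma}K^2}{Jp} \bigg) \le \exp\bigg( - \frac{2\lambda - 3\delta/4 - o(1)}{p} \bigg),
\]
by~\eqref{eq:constants} and the choice of $J$. Summing over the sequences and adding~\eqref{eq:pairs} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a}]
Let $t = (\lambda - \delta) n/\log n$ and $p = t/n$, and take $L$ and $Q$ from Theorem~\ref{thm:robust}. Since $k \ll \log n$, we have $\mu = e^{2qt} \to 1$, so $z = 1 + 1/(2(\mu-1)) \to \infty$. Put $b = (\log n)/\sqrt{\log z} = o(1/p)$. As $p|Q| = O(\log n)$, inequality~\eqref{eq:few} gives $\Pr(|B_t| \ge b) \le n^{-3}$. By~\eqref{eq:closure} and Theorem~\ref{thm:robust},
\[
\rho(L) \le n^{-3} + n^{-(2\lambda - \delta)/(\lambda - \delta)} = o(n^{-2}).
\]
By Lemma~\ref{lem:yule}, $m = 2\mu = 2 + o(1)$ is a reach for $t$. With $u = \log(t/m) \sim \log n$, we have $pm^2u = O(1)$ and $L = \Theta(mu)$. So Lemma~\ref{lem:criterion}$(i)$ gives $\Pr(\tau \le t) \le n^2\rho(L) + o(1) = o(1)$.
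\end{proof}

\section{The lower bounds in the other two regimes}\label{sec:lowerbc}

It remains to insert the two reaches into Lemma~\ref{lem:criterion}$(ii)$. As before, $p = t/n$ and $u = \log(t/m)$.

\begin{proposition}\label{prop:b}
Fix $0 < \delta < 1/4$. If $\log n \ll k \ll \sqrt n(\log n)^2$, then with high probability
\[
\tau > \bigg( \frac14 - \delta \bigg) \frac nk \log\bigg( \frac{k}{\log n} \bigg).
\]
\end{proposition}

\begin{proof}
Let $t$ be the right-hand side, and let $\kappa = k/\log n \to \infty$. By Lemma~\ref{lem:yule}, $m = 2\kappa^{1/2 - 2\delta}$ is a reach for $t$. We have $m \le 2\sqrt k \ll n/k \ll t \ll n$ and
\[
pm^2u \le \frac{\log\kappa}{4k} \cdot 4\kappa^{1-4\delta} \cdot \log n = \kappa^{-4\delta} \log\kappa = o(1),
\]
so Lemma~\ref{lem:criterion}$(ii)$ applies.
\end{proof}

\begin{proposition}\label{prop:c}
If $k \ll n$, then with high probability
\[
\tau > \frac{1}{200} \bigg( \frac{n^2}{k\log(n/k)} \bigg)^{1/3}.
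\]
\end{proposition}

\begin{proof}
Let $t$ be the right-hand side. Then $t\sqrt q \ge n^{1/6 - o(1)}$, so Lemma~\ref{lem:tvreach} provides a reach $m$ with $12t\sqrt q \le m \le 13t\sqrt q$. We have $m \ll t \ll n$ and
\[
pm^2u \le \frac{169 \, t^3 q \log(1/q)}{n} = \frac{169}{200^3} < 10^{-4},
\]
so Lemma~\ref{lem:criterion}$(ii)$ applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:upper} with Propositions~\ref{prop:a}, \ref{prop:b} and~\ref{prop:c}, letting $\delta \to 0$ slowly in regimes $(a)$ and $(b)$.
\end{proof}

\section{Open problems}\label{sec:open}

It is asked in~\cite{BGMRS} whether $\tau$ has a sharp threshold in regime $(c)$; our argument loses constant factors there and does not answer this. The boundary between regimes $(a)$ and $(b)$ is also beyond our method. When $k$ has order $\log n$, a critical square contains order $1/p$ infections caused by a single neighbour, and the number of frames is no longer $e^{o(1/p)}$.

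\begin{prob}
Suppose that $k/\log n$ tends to a positive constant. Does $(\tau\log n)/n$ converge in probability, and if so, to what limit?
\end{prob}

\end{document}
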